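\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\df}{\mathrm{diff}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\dto}{\xrightarrow{\mathcal D}}
\newcommand{\op}{\mathrm{op}}

\title{The cost of hubs and an optimal robust graph for high-dimensional two-sample testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph-based two-sample tests are widely used for high-dimensional data, where nearest neighbor graphs develop hubs. Simulations indicate that penalizing large degrees improves power, but neither the size of the gain nor the best graph has been known. We determine both for the generalized edge-count test in a high-dimensional model with independent components. For Gaussian data with $N$ observations in dimension $d$ and a fixed number $K$ of neighbors, the smallest detectable difference in scale is $d^{-1/2}N^{-1/4+o(1)}$ on the $K$-nearest neighbor graph. On the robust graph of Zhu and Chen, the exponent $1/4$ improves to $(1+\sqrt{2/3})/4\approx0.454$, and it approaches the parametric value $1/2$ as the order of the penalty increases to $N^{1/3}$. We then derive the power envelope, against local alternatives in location and scale, over all graphs that have a given number of edges and satisfy mild regularity conditions. A degree-penalized graph that is computable in polynomial time attains this envelope, with the exact constants, as soon as its average degree diverges. With only $5N$ edges, its degree statistic already has Pitman efficiency $0.99$ against spherical Gaussian scale alternatives.
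\end{abstract}

\section{Introduction}

Deciding whether two samples share a distribution is a routine step in the analysis of gene expression profiles, brain images and other data whose dimension rivals the sample size. Given independent samples $X_1,\dots,X_m$ from $F_X$ and $Y_1,\dots,Y_n$ from $F_Y$, with $N=m+n$, one tests $H_0:F_X=F_Y$. A credible parametric model is rarely available for such data. Graph-based tests need none: they join similar observations of the pooled sample by edges and compare the edge counts with their permutation distribution.

Friedman and Rafsky (1979) introduced this approach with the minimum spanning tree. Schilling (1986) and Henze (1988) used the $K$-nearest neighbor graph ($K$-NNG), Rosenbaum (2005) a minimum matching, and Ruth (2014) a regular graph of minimum weight. The \emph{generalized edge-count test} (GET) of Chen and Friedman (2017) uses the two within-sample counts jointly, which makes it sensitive to both location and scale in high dimensions.

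The choice of the graph is left to the user. In high dimensions the $K$-NNG has hubs, that is, nodes of very large degree (Newman, Rinott and Tversky, 1983; Radovanovi\'c, Nanopoulos and Ivanovi\'c, 2010). Zhu and Chen (2023) found that hubs weaken GET, and they proposed the \emph{robust $K$-NNG} (r$K$-NNG), which penalizes the sum of squared degrees. Bai and Chu (2023) treat the same problem with edge weights. Zhu and Chen prove a null limit under conditions on the degrees, and consistency under fixed alternatives. For the gain in power and the choice of the penalty they rely on simulations and a variance heuristic.

The available local power theory concerns low dimensions. For fixed $d$, Bhattacharya (2019) showed that tests on the usual sparse geometric graphs have zero Pitman efficiency, and Bhattacharya (2020) and Kanekar (2025) found detection thresholds for the $K$-NNG. The closest result is due to Chen (2026), who obtains the local power of GET on the $1$-NNG for balanced spherical Gaussian samples when $d\sim c\log N$, with $c$ below about $0.45$. That work shows that the variance of the degrees governs the detectable scale difference. It controls the degrees by the kissing number, which gives no information when $d\gg\log N$, and it does not treat penalized graphs.

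In this paper, $d$ may be any sequence that grows faster than all powers of $\log N$, and $K$ may be fixed or as large as $N^{1-\epsilon}$. We answer three questions.
\begin{enumerate}
\item \emph{How much power do hubs cost?} Against Gaussian scale alternatives, GET on the $K$-NNG has an effective sample size of about $\sqrt{NK}$ instead of $N$ (Theorem~\ref{th:nng}).
\item \emph{How much does the penalty recover?} It recovers a polynomial factor, whose exponent we compute as a function of the penalty and of the kurtosis of the data (Theorem~\ref{th:rob}).
\item \emph{Which graph is best?} A version of the robust graph that uses squared distances and a data-driven penalty reaches the parametric rate (Theorem~\ref{th:mdg}). In a range of dimensions that includes $d\asymp N$, it is asymptotically most powerful among all regular graphs of its size, against location and scale at once (Theorem~\ref{th:env}).
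\end{enumerate}

Section~\ref{sec:nng} sets up the model and treats the $K$-NNG. Section~\ref{sec:rob} treats the robust graphs, Section~\ref{sec:opt} gives the power envelope, and Section~\ref{sec:con} discusses the scope of the results. All proofs are in the appendices.

\section{Dimensionality effects on the power of GET with the $K$-NNG}\label{sec:nng}

Let $Z_1,\dots,Z_N\in\mathbb R^d$ be the pooled observations in random order, and put $p=m/N$ and $q=n/N$. A graph $G$ on these points may be directed or undirected. It has no loops or repeated edges, and it is built without the sample labels. We write $|G|$ for the number of edges, $|G_i|$ for the total degree of node $i$, and $D_i$ for its in-degree when $G$ is directed. Put
\[
\tilde d_i=|G_i|-2|G|/N,\qquad V_G=\sum_{i=1}^N\tilde d_i^{\,2}.
\]
Let $R_1$ and $R_2$ count the edges within the first and the second sample. The GET statistic equals $S=Z_w^2+Z_\df^2$ (Chu and Chen, 2019), where $Z_w$ and $Z_\df$ are obtained by standardizing
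\[
R_w=\frac{(n-1)R_1+(m-1)R_2}{N-2}\quad\text{and}\quad R_\df=R_1-R_2
\]
under the permutation distribution. The test rejects when $S$ exceeds a quantile of $\chi^2_2$. We write $\chi^2_2(c)$ for the noncentral law with mean $2+c$.

\begin{assumption}\label{as:1}
As $N\to\infty$, $p$ converges to a limit in $(0,1)$, $d$ grows faster than every power of $\log N$, and $1\le K\le N^{1-\epsilon}$ for a fixed, arbitrarily small $\epsilon>0$.
\end{assumption}

\begin{assumption}\label{as:2}
$F_0$ is the law of $(\tau_1\zeta_1,\dots,\tau_d\zeta_d)$, where the $\tau_k$ are bounded away from zero and infinity and the $\zeta_k$ are independent copies of a fixed sub-Gaussian variable $\zeta$. This variable has mean $0$, variance $1$ and density $e^{-\psi}$, with $\psi''$ continuous and bounded.
\end{assumption}

Both assumptions hold throughout. Since distances are invariant under rigid motions, they cover every Gaussian law whose covariance has bounded condition number. Put
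\[
T=\frac NK,\quad L=\log T,\quad \kappa=\E\zeta^4,\quad v=\sum_k\tau_k^4,\quad \rho=\sqrt{\frac{\kappa-1}{\kappa+3}},\quad\bar\rho=\sqrt{1-\rho^2}.
\]
Define the standardized centrality and inner product
\[
a(z)=\frac{\sum_k\tau_k^2-\|z\|^2}{\sqrt{(\kappa-1)v}},\qquad g(z,z')=\frac{\langle z,z'\rangle}{\sqrt v},
\]
and write $a_j=a(Z_j)$ and $g_{ij}=g(Z_i,Z_j)$. Then
\begin{equation}\label{eq:dist}
\|Z_i-Z_j\|^2=\|Z_i\|^2+\sum_k\tau_k^2-\sqrt{(\kappa+3)v}\,(\rho a_j+\bar\rho g_{ij}).
\end{equation}
The term $\rho a_j$ makes a central point attractive to every $i$. This is the classical explanation of hubs, and $\rho$ measures its strength. For Gaussian data, $\rho^2=1/3$.

We first consider the scale alternative
\begin{equation}\label{eq:scale}
X\sim F_0,\qquad Y\overset{\mathcal D}=\sigma X,\qquad \theta=\sqrt{dI}\,\log\sigma,\qquad|\theta|\le N^{-\epsilon},
\end{equation}
where $I=\E\{\zeta\psi'(\zeta)-1\}^2$ is the Fisher information for log-scale. No test has nontrivial power if $N\theta^2\to0$. The parametric score test has noncentrality $pqN\theta^2$.

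\begin{theorem}[The cost of hubs]\label{th:nng}
Let $G$ be the $K$-NNG and let $\gamma=(\kappa-1)/(\kappa+1)$. Under \eqref{eq:scale}, the following hold for every fixed $\delta>0$.
\begin{itemize}
\item[(a)] $V_G=NK^2T^{\gamma+o_P(1)}$. If $\theta=0$, then $S\dto\chi_2^2$.
\item[(b)] If $N\theta^2\ge T^{\gamma+\delta}$, then $|Z_\df|\to\infty$ in probability, so the power of GET tends to one.
\item[(c)] If $N\theta^2\le T^{\gamma-\delta}$, then $Z_\df\dto N(0,1)$. If also $\gamma\le1/2$, then $S\dto\chi^2_2$, so the power of GET tends to its level.
\end{itemize}
\end{theorem}

Thus hubs divide the effective sample size of $Z_\df$ by $T^{\gamma+o(1)}$. For Gaussian data $\gamma=1/2$, whatever the covariance, and the detection threshold of GET is $|\theta|=(NK)^{-1/4+o(1)}$.

\section{Robust graph constructions and their power}\label{sec:rob}

\subsection{Power of GET on the r$K$-NNG}

Let $R_i(Z_j)$ be the rank of $\|Z_i-Z_j\|$ among the distances from $Z_i$. The r$K$-NNG of Zhu and Chen (2023) minimizes
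\begin{equation}\label{eq:obj1}
\sum_{(i,j)\in G}R_i(Z_j)+\lambda\sum_{i=1}^N|G_i|^2
\end{equation}
over directed graphs with all out-degrees equal to $K$. Call such a graph \emph{stable} if \eqref{eq:obj1} cannot be decreased by changing the head of a single edge. Every global minimizer is stable, and so is the end point of a local search that redirects one edge at a time.

\begin{theorem}[The gain from the penalty]\label{th:rob}
Let $\lambda=T^{\ell+o(1)}$ with $0\le\ell<\rho^2$, let $G$ be any stable graph for \eqref{eq:obj1}, and put
\[
\gamma(\ell)=\frac12\left\{1-\ell-\sqrt{(1-\rho^2)(1-\ell^2/\rho^2)}\right\}.
\]
Under \eqref{eq:scale}, $\max_jD_j=KT^{\gamma(\ell)+o_P(1)}$, and statements (a)--(c) of Theorem~\ref{th:nng} hold with $\gamma=\gamma(\ell)$.
\end{theorem}

We have $0<\gamma(\ell)\le\rho^2/2$. This is less than $1/2$, so the theorem gives the threshold of GET itself for every kurtosis. It is also less than the exponent $2\rho^2/(1+\rho^2)=(\kappa-1)/(\kappa+1)$ of the $K$-NNG. Part (a) justifies the $\chi_2^2$ calibration with no assumption on the degrees.

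\subsection{Choice of $\lambda$}

Every fixed $\lambda>0$, including the default $0.3$ of Zhu and Chen, corresponds to $\ell=0$. For Gaussian data,
\[
\gamma(0)=\tfrac12\bigl(1-\sqrt{2/3}\bigr)\approx0.092,\qquad\gamma(1/4)\approx0.007,
\]
compared with $0.5$ for the unpenalized graph. A fixed penalty therefore removes most of the exponent. This agrees qualitatively with their simulations, in which power rises steeply near $\lambda=0$ and slowly afterwards. A fixed penalty never reaches the parametric rate, however. The exponent $\gamma(\ell)$ decreases to zero as $\ell\uparrow\rho^2$, so the remaining loss is made small by taking $\lambda$ of order just below $(N/K)^{\rho^2}$.

\subsection{A robust graph that attains the parametric rate}

Let $\hat\varsigma$ be the empirical standard deviation of the numbers $\|Z_i-\bar Z\|^2$. Choose $s$ with
\[
\max\{1,K(\log N)^{-1/4}\}\le s\le K.
\]
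We define the \emph{robust minimum-distance graph} (r$K$-MDG) as a minimizer of
\begin{equation}\label{eq:obj2}
\sum_{\{i,j\}\in G}\|Z_i-Z_j\|^2+\lambda\sum_{i=1}^N|G_i|^2,\qquad\lambda=\frac{\hat\varsigma}{2s},
\end{equation}
over all undirected graphs with $KN$ edges. Zhu and Chen mention distance-based and spanning-tree variants of \eqref{eq:obj1} without analyzing them. The new ingredients in \eqref{eq:obj2} are the squared distance and the scale of $\lambda$.

Squared distances are additive in the squared norms, so the marginal penalty $2\lambda|G_j|$ can cancel the centrality of node $j$. A similar cancellation underlies doubly stochastic kernel normalization (Landa, Coifman and Kluger, 2021). Here the centrality is not discarded, because it reappears in the degree. We will show that $|G_j|\approx2K+sa_j$, while the edges join the pairs with nearly the largest inner products.

To account for rounding, let $h(x)$ be the nonnegative integer nearest to $\beta+sx$. The constant $\beta$ is fixed by $\E h(A)=2K$ for $A\sim N(0,1)$. Put
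\[
\mathcal E(K,s)=\mathrm{corr}^2\{h(A),A\},\qquad \nu=\frac{2\sum_k\tau_k^2}{\sqrt{(\kappa-1)\,v\,dI}}.
\]
The number $\nu$ is the correlation between $a(X)$ and the score for scale. It is bounded away from zero, and it equals one for spherical Gaussian data.

\begin{theorem}[Parametric rate on a sparse graph]\label{th:mdg}
Let $G$ be the r$K$-MDG. Under \eqref{eq:scale}, suppose that $\sqrt{pqN\mathcal E(K,s)}\,\nu\theta\to c\in\mathbb R$. Then $(Z_\df,Z_w)\dto N((c,0),\mathbf I_2)$, and $S\dto\chi^2_2(c^2)$.
\end{theorem}

The Pitman efficiency of $Z_\df$ relative to the score test is therefore $\nu^2\mathcal E(K,s)$. Direct evaluation gives $\mathcal E(5,4)\approx0.99$. If $s\to\infty$ and $s/K\to0$, then $\{h(A)-\beta\}/s\to A$ in mean square, so $\mathcal E(K,s)\to1$.

\begin{remark}
Both objectives can be minimized exactly in polynomial time. Problem \eqref{eq:obj1} is a minimum-cost flow problem with convex costs on the in-degrees. For \eqref{eq:obj2}, join a new node to each $i$ by $N-1$ parallel edges, whose costs are the successive increments of the convex function $k\mapsto\lambda(N-1-k)^2$. Require degree $N-1$ at each original node and degree $N(N-1)-2KN$ at the new one. Finding a minimum-weight subgraph with prescribed degrees reduces to weighted matching (Schrijver, 2003).
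\end{remark}

\section{Asymptotic optimality of the r$K$-MDG}\label{sec:opt}

We now compare the r$K$-MDG with arbitrary graphs. Let $W_{ij}\in\{0,1,2\}$ be the number of edges between $i$ and $j$. Let $\widetilde W$ have zero diagonal and off-diagonal entries
\[
\widetilde W_{ij}=W_{ij}-\frac{\tilde d_i+\tilde d_j}{N-2}-\frac{2|G|}{N(N-1)}.
\]
Put $U=\widetilde W/\|\widetilde W\|_F$ and $u=(\tilde d_i)_{i\le N}/\sqrt{V_G}$, so that $U\mathbf 1=0$ and $u^\top\mathbf 1=0$. We call a graph construction \emph{regular} if $U$ and $u$ are defined with probability tending to one and
\[
\text{(R1)}\ \ \sum_i|G_i|^2=o_P(N|G|),\qquad\text{(R2)}\ \ \|U\|_\op=o_P(1),\qquad\text{(R3)}\ \ \max_i|u_i|=o_P(1).
\]
The term refers to these conditions only, and not to equality of the degrees. They ensure the $\chi^2_2$ null limit. By Lemma~\ref{lem:graph}, they are implied by the sufficient conditions of Zhu and Chen (2023, 2024), which include $\sum_i|G_i|^2=o(|G|^{3/2})$ and $\sum_i|\tilde d_i|^3=o(V_G^{3/2})$.

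The alternatives change location and scale while holding the pooled law $pF_X+qF_Y$ at $F_0$. With $\Psi(x)=\frac12\tanh 2x$, let
\begin{equation}\label{eq:tilt}
dF_X=(1+q\eta)\,dF_0,\qquad dF_Y=(1-p\eta)\,dF_0,\qquad\eta(z)=\Psi\{\langle\mu,z\rangle+\theta a(z)\}-\text{const},
\end{equation}
where the constant makes $\int\eta\,dF_0=0$. For $F_0=N(0,\mathbf I_d)$, this agrees to first order with two normal populations that have mean difference $\mu$ and scale parameter $\theta$.

We take $\mu=r\omega$ with $\omega$ uniform on the unit sphere, and we average the power over $\omega$. A competing graph may use $F_0$, $r$ and $\theta$, but not $\omega$. If $F_0$ is spherical Gaussian and the graph depends only on distances, the power is the same in every direction, and no averaging is involved.

\begin{theorem}[Power envelope]\label{th:env}
Suppose that $N/(KL)\ll d\ll KNL$. Under \eqref{eq:tilt}, let
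\[
2p^2q^2r^4vKNL/d^2\to c_1<\infty,\qquad pqN\theta^2\to c_2<\infty.
\]
\begin{itemize}
\item[(a)] For every regular graph with at most $KN$ edges and every $t>0$,
\[
\limsup_{N\to\infty}P(S>t)\le P\{\chi_2^2(c_1+c_2)>t\}.
\]
\item[(b)] The r$K$-MDG is regular. If $\mathcal E(K,s)\to\mathcal E$, then $S\dto\chi^2_2(c_1+\mathcal Ec_2)$. In particular, it attains the bound in (a) when $K\to\infty$ and $s=K(\log K)^{-1/4}$.
\item[(c)] The $K$-NNG and the graphs of Theorem~\ref{th:rob} are regular. On them, $S$ converges to $\chi^2_2((1-\rho^2)c_1)$ and to $\chi_2^2((1-\gamma(\ell))c_1)$, respectively.
\end{itemize}
\end{theorem}

The condition on $d$ holds for every $K$ when $d\asymp N$. The theorem shows that there is no asymptotic trade-off between location and scale: one graph, built without knowledge of $F_0$, is best for all $(c_1,c_2)$. Table~\ref{tab} summarizes the Gaussian case.

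\begin{table}[ht]
\centering
\caption{GET for Gaussian data with fixed $K$. The first three thresholds hold up to factors $N^{o(1)}$. The last two columns give the fractions of $c_1$ and $c_2$ that are attained.}\label{tab}
\medskip
\begin{tabular}{|l|c|c|c|}
\hline
Graph & Threshold for $\sqrt d\,|\log\sigma|$ & Location & Scale\\\hline
$K$-NNG & $N^{-1/4}$ & $2/3$ & $0$\\
r$K$-NNG, fixed $\lambda>0$ & $N^{-0.454}$ & $0.908$ & $0$\\
r$K$-NNG, $\lambda=N^{1/4}$ & $N^{-0.496}$ & $0.993$ & $0$\\
r$K$-MDG, $K=5$, $s=4$ & $N^{-1/2}$ & $1$ & $0.99$\\\hline
\end{tabular}
\end{table}

\section{Conclusion and discussion}\label{sec:con}

In high dimensions, hubs cost GET a polynomial factor against scale alternatives and a constant factor against location alternatives. The degree penalty of Zhu and Chen recovers most of both losses. With squared distances and a penalty on the scale of the fluctuations of the squared norms, it recovers all that any regular graph of the same size can.

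The results have limits. They require independent light-tailed components, so they do not cover multivariate $t$ or non-Euclidean data. For the $K$-NNG with $\kappa>3$, we have found the threshold of $Z_\df$ but not that of $Z_w$. Theorem~\ref{th:env} concerns the family \eqref{eq:tilt} and not exact translations. Finally, the limits are approached at logarithmic rates, and we have not studied finite-sample performance.

\appendix

\section{The power of GET on a regular graph}

In the appendices, $C$ denotes a constant that may change from line to line, and w.h.p.\ means with probability tending to one. A number $\delta>0$ is always fixed and small, and it is sent to zero after $N\to\infty$.

\begin{lemma}\label{lem:graph}
Under (R1), $\|\widetilde W\|_F=(1+o_P(1))\|W\|_F$, $|G|=o_P(N^2)$, and w.h.p.
\begin{equation}\label{eq:Ul1}
\sum_j|U_{ij}|\le C\,\frac{|G_i|+|G|/N}{\sqrt{|G|}}\ \text{ for all }i,\qquad\sum_{i,j}|U_{ij}|\le C\sqrt{|G|}.
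\end{equation}
If all out-degrees equal $K$, then (R1) implies (R2). For any graph, $\sum_i|G_i|^2=o_P(|G|^{3/2})$ implies (R1) and (R2).
\end{lemma}

\begin{proof}
We have $\|W\|_F^2\ge2|G|$, $4|G|^2/N\le\sum_i|G_i|^2$, and
\[
\|W-\widetilde W\|_F^2=\frac{2V_G}{N-2}+\frac{4|G|^2}{N(N-1)}\le\frac CN\sum_i|G_i|^2.
\]
This gives the first two claims, and \eqref{eq:Ul1} follows from the definition of $\widetilde W$. For (R2) it remains to show that $\|W\|_\op=o_P(\sqrt{|G|})$. By the Frobenius bound, we may first delete any $o_P(|G|)$ edges.

If the out-degrees equal $K$, delete the edges that enter nodes with $D_j>\delta N$. There are at most $\sum_i|G_i|^2/(\delta N)$ of them. The remaining directed adjacency matrix has row sums at most $K$ and column sums at most $\delta N$, so its norm is at most $\sqrt{\delta KN}$.

In the last case, (R1) holds because $|G|\le N^2$. Delete the $o_P(|G|)$ edges that meet nodes of degree above $\delta\sqrt{|G|}$. The remaining matrix has norm at most $\delta\sqrt{|G|}$.
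\end{proof}

Let $F=pF_X+qF_Y$ and $\eta=dF_X/dF-dF_Y/dF$, in agreement with \eqref{eq:tilt}. We also write $\eta$ for the vector with entries $\eta_i=\eta(Z_i)$. Define
\[
\Delta_\df=\sqrt{pq}\;u^\top\eta,\qquad\Delta_w=\frac{pq}{\sqrt2}\;\eta^\top U\eta.
\]

\begin{lemma}\label{lem:power}
Suppose that both $\chi^2$-divergences between $F_X$ and $F_Y$ tend to zero. Up to an error $o(1)$ in total variation, the labeled sample can be realized with $Z_1,\dots,Z_N$ independent with law $F$. Suppose further that $G$ is regular and
\begin{equation}\label{eq:small}
\sum_i\Bigl(u_i^2+\sum_jU_{ij}^2\Bigr)|\eta_i|=o_P(1).
\end{equation}
Then there is a pair $(Z^0_\df,Z^0_w)$, whose conditional law given the pooled data and $G$ converges to $N(0,\mathbf I_2)$ in probability, such that
\[
Z_\df=Z^0_\df+(1+o_P(1))\Delta_\df+o_P(1).
\]
If also $\|U\eta\|=o_P(1)$, then $Z_w=Z_w^0+(1+o_P(1))\Delta_w+o_P(1)$.
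\end{lemma}

\begin{proof}
\emph{Step 1: the statistics.} Let $B'\in\{0,1\}^N$ indicate the first sample, and put $b'=B'-p\mathbf 1$. Substituting the definition of $\widetilde W$ into $R_1$ and $R_2$ shows that $R_\df$ and $R_w$ deviate from their permutation means by $\sum_i\tilde d_ib_i'$ and $\frac12b'^\top\widetilde Wb'$. Their permutation variances are
\[
\frac{mn}{N(N-1)}V_G\quad\text{and}\quad\frac{m(m-1)n(n-1)}{2N(N-1)(N-2)(N-3)}\|\widetilde W\|_F^2.
\]
Hence, up to factors $1+o(1)$, $Z_\df=u^\top b'/\sqrt{pq}$ and $Z_w=b'^\top Ub'/(\sqrt2\,pq)$.

\emph{Step 2: independent labels.} Draw the $Z_i$ independently from $F$. With independent uniform variables $\upsilon_i$, put $B_i=1\{\upsilon_i\le p+pq\eta_i\}$ and $B_i^0=1\{\upsilon_i\le p\}$. Given $B_i=1$, the point $Z_i$ has law $F_X$, and given $B_i=0$ it has law $F_Y$. Let $m'=\sum_iB_i$ and $k=|m'-m|=O_P(\sqrt N)$.

As in the coupling of H\'ajek (1960), obtain $B'$ by flipping a uniformly chosen set $J$ of $k$ labels in the class that is too large. Suppose $m'\ge m$; the other case is symmetric. Given $m'$ and $B'$, the data follow the two-sample model, except that a uniform $k$-subset of the second sample has law $F_X$. Write $\chi$ for the $\chi^2$-divergence of $F_X$ from $F_Y$, and let $J'$ be an independent copy of that subset. The divergence from the two-sample model is
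\[
\E(1+\chi)^{|J\cap J'|}-1\le(1+\chi k/n)^k-1=o_P(1),
\]
by the comparison of sampling with and without replacement (Hoeffding, 1963, Theorem 4). This proves the first claim.

\emph{Step 3: removing the flips.} Let $b=B-p\mathbf 1$, so that $b'=b-\mathbf 1_J$. Condition on the data, $G$ and $B$. For a vector $x\perp\mathbf 1$, the sum $x^\top\mathbf 1_J$ has mean $(k/m')x^\top b$ and variance at most $(k/m')\|x\|^2$. Apply this to $x=u$ and to $x=Ub$. By Lemma~\ref{lem:graph}, also $\E|\mathbf 1_J^\top U\mathbf 1_J|\le(k/m')^2\sum_{i,j}|U_{ij}|=o_P(1)$. Therefore
\[
u^\top b'=(1+o_P(1))u^\top b+o_P(1),\qquad b'^\top Ub'=(1+o_P(1))b^\top Ub+o_P(1+\|Ub\|).
\]
Given only the data and $G$, we have $\E\|Ub\|^2\le1+\|U\eta\|^2$.

\emph{Step 4: removing the bias.} Write $b=b^0+pq\eta+e$ with $b^0=B^0-p\mathbf 1$. Given the data and $G$, the pairs $(b_i^0,e_i)$ are independent and centered, and $\Var(e_i)\le\min(1,|\eta_i|)$. Since $U$ has zero diagonal, the second moments of $u^\top e$, $e^\top Ub^0$ and $e^\top Ue$ are at most $C$ times the sum in \eqref{eq:small}. The second moment of $\eta^\top U(b^0+e)$ is at most $\|U\eta\|^2$. The expansions follow, with $Z^0_\df=u^\top b^0/\sqrt{pq}$ and $Z_w^0=b^{0\top}Ub^0/(\sqrt2\,pq)$.

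\emph{Step 5: normality.} We use the invariance principle of Mossel, O'Donnell and Oleszkiewicz (2010, Theorem 2.1). It concerns a multilinear polynomial of bounded degree and unit variance in independent standardized variables with bounded third moments. If the largest influence tends to zero, then replacing the variables by standard normals changes the distribution function by $o(1)$.

For $t_1Z^0_\df+t_2Z_w^0$, the influences are $O(\max_iu_i^2+\|U\|_\op^2)=o_P(1)$. After the replacement, diagonalizing $U$ gives $\sum_k\{t_1u_k'A_k+t_2l_k(A_k^2-1)/\sqrt2\}$. Here the $A_k$ are independent standard normals, $\sum_ku_k'^2=\sum_kl_k^2=1$, and $\max_k|l_k|=o_P(1)$. With $z_k=\sqrt2\,\mathrm it_2l_k$, the characteristic function of this sum at $1$ is
\[
\prod_k(1-z_k)^{-1/2}\exp\Bigl\{-\frac{z_k}2-\frac{t_1^2u_k'^2}{2(1-z_k)}\Bigr\}=e^{-(t_1^2+t_2^2)/2}+o_P(1).\qedhere
\]
\end{proof}

From now on, the $Z_i$ are independent with law $F$.

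\section{Geometry of the pooled sample}

This appendix assumes \eqref{eq:scale}. The case $\theta=0$ gives $F=F_0$, so it also describes the pooled sample under \eqref{eq:tilt}. With $\zeta_k=z_k/\tau_k$, define the score
\[
f(z)=-(dI)^{-1/2}\sum_k\{\zeta_k\psi'(\zeta_k)-1\},\qquad f_j=f(Z_j).
\]
Integration by parts gives $\E\zeta\psi'(\zeta)=1$ and $\E\zeta^3\psi'(\zeta)=3$. So under $F_0$, the score is standardized and has correlation $\nu$ with $a$. Let $\xi^*=(a^*,f^*,g^*)$ be a Gaussian vector with standard normal coordinates, where $\mathrm{corr}(a^*,f^*)=\nu$ and $g^*$ is independent of $(a^*,f^*)$. Put $\iota=L^{-4}$, and let $E^\iota$ be the $\iota$-neighborhood of a set $E$. A quantity is \emph{negligible} if it is smaller than every negative power of $N$. Recall that $L\asymp\log N$.

\begin{lemma}\label{lem:gauss}
Both $\chi^2$-divergences between $F_X$ and $F_Y$ are $O(\theta^2)$. There is a set $\mathcal T$, with $F(\mathcal T^c)$ negligible, such that the following hold uniformly in $z\in\mathcal T$. First, $\eta(z)=\theta\{f(z)+o(1)\}$. Second, if $Z\sim F$ and $\xi_z=(a(Z),f(Z),g(z,Z))$, then for all Borel sets $E$,
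\begin{equation}\label{eq:approx}
P(\xi_z\in E)\le(1+\iota)P(\xi^*\in E^\iota)+\text{negligible},
\end{equation}
and the same holds with $\xi_z$ and $\xi^*$ exchanged.
\end{lemma}

\begin{proof}
Let $\mathcal T$ consist of the $z$ for which $\max_k|z_k|\le\log(Nd)$, $|a(z)|+|f(z)|\le\log N$, and
\[
\Bigl|\sum_k\tau_k^2z_k^2-v\Bigr|+\Bigl|\sum_k\tau_k^3z_k\Bigr|+\Bigl|\sum_k\tau_kz_k\Bigr|\le\sqrt d\,\log N.
\]
All the summands are sub-exponential, because $|\zeta\psi'(\zeta)|\le C(1+\zeta^2)$. Bernstein's inequality shows that $F_0(\mathcal T^c)$ is negligible.

The log-likelihood ratio of one coordinate is
\[
\psi(\zeta)-\psi(\zeta/\sigma)-\log\sigma=\{\zeta\psi'(\zeta)-1\}\log\sigma+O\{(1+\zeta^2)\log^2\sigma\}.
\]
Since $\zeta$ is sub-Gaussian, each coordinate has $\chi^2$-divergence $O(\log^2\sigma)$ in both directions. The product laws then have divergence $O(\theta^2)$, and $F(\mathcal T^c)$ is negligible by Cauchy--Schwarz. On $\mathcal T$, the ratio $\Lambda=dF_Y/dF_X$ satisfies $\log\Lambda=-\theta f+O(\theta^2)$. This gives the claim about $\eta=(1-\Lambda)/(p+q\Lambda)$. It also gives $dF/dF_0=1+o(\iota)$ on $\mathcal T$, so it suffices to prove \eqref{eq:approx} for $Z\sim F_0$, without the factor $1+\iota$.

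We use Theorem 1.1 of Zaitsev (1987) in the following form. Let $Y$ be a sum of independent centered vectors in $\mathbb R^3$, each of norm at most $\tau$, and let $Y^*$ be centered Gaussian with the same covariance. Then $P(Y\in E)\le P(Y^*\in E^t)+Ce^{-t/(C\tau)}$ for all Borel $E$ and $t>0$, and the same holds with $Y$ and $Y^*$ exchanged.

Condition each coordinate of $Z$ to be at most $\log(Nd)$ in absolute value. This changes the law, mean and covariance of $\xi_z$ by negligible amounts. The theorem then applies with $\tau=C\log^2(Nd)/\sqrt d$, and its error at $t=\iota/3$ is negligible. For $z\in\mathcal T$, the covariances of $\xi_z$ and $\xi^*$ differ by $O(d^{-1/2}\log N)$, so their square roots differ by $O(d^{-1/4}\sqrt{\log N})$. The two Gaussian vectors can therefore be coupled within $\iota/3$, outside an event of negligible probability.
\end{proof}

A hat on $a$, $f$ or $g$ denotes division by $\sqrt{2L}$. Put $\hat x_{ij}=\rho\hat a_j+\bar\rho\hat g_{ij}$. By \eqref{eq:dist}, node $i$ ranks the other nodes in decreasing order of $\hat x_{ij}$. Sums and counts below exclude $i=j$.

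\begin{lemma}\label{lem:count}
Fix $\alpha,x,y\ge0$ and $\delta>0$. The following hold w.h.p., uniformly in the free index.
\begin{itemize}
\item[(i)] All $|\hat a_j|$, $|\hat f_j|$ and $|\hat g_{ij}|$ are at most $C$, and $\sum_ig_{ij}=o(N)$. The first and second empirical moments of $(a_j,f_j)$ are within $o(1)$ of those of $(a^*,f^*)$.
\item[(ii)] $\sum_{i,j}(|g_{ij}|-\sqrt{2L})_+^k=O_P(KN/L)$ for $k=1,2$.
\item[(iii)] $\#\{j:\hat x_{ij}\ge x\}=NT^{-x^2+o(1)}$ if $x<1$. Also $\#\{j:\hat a_j\ge\alpha,\ \hat g_{ij}\ge y\}=NT^{-\alpha^2-y^2+o(1)}$ if $\alpha^2+y^2<1$.
\item[(iv)] $\#\{i:\hat g_{ij}\ge y\}\le(1+NT^{-y^2})T^{o(1)}$, with equality if $y<1$.
\item[(v)] $\#\{j:\hat a_j\ge\alpha\}\le NT^{-\alpha^2+o(1)}$, with equality if $\alpha<1$.
\item[(vi)] Only $o(KN)$ pairs satisfy $\hat a_j^2+\hat g_{ij}^2+(\hat f_j-\nu\hat a_j)^2\ge1+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
W.h.p.\ all points lie in $\mathcal T$. The bounds by $C$ in (i) follow from \eqref{eq:approx} and a union bound, so we may truncate all variables at $C\sqrt L$. By \eqref{eq:approx} and Strassen's theorem, $\xi_z$ and $\xi^*$ can be coupled within $O(\iota)$ outside an event of probability $O(\iota)$. Their truncated moments thus differ by $o(1)$, and Hoeffding's inequality gives the rest of (i). For (ii), integrate the normal tail in \eqref{eq:approx} and use Markov's inequality.

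A standard normal exceeds $x\sqrt{2L}$ with probability $T^{-x^2+o(1)}$. Given the point with the free index, each count in (iii)--(v) is binomial, and \eqref{eq:approx} gives its success probability up to a factor $T^{o(1)}$. Whenever equality is claimed, the mean is at least a positive power of $N$. Chernoff's inequality and a union bound give (iii), (iv) and the equality in (v). Markov's inequality gives the upper bound in (v). It also gives (vi), because the tail of $\chi^2_3$ bounds the probability for one pair by $T^{-1-\delta+o(1)}$.
\end{proof}

\section{Proofs of Theorems \ref{th:nng} and \ref{th:rob}}

Stability means that, whenever $(i,j)\in G$, $(i,l)\notin G$ and $l\neq i$,
\begin{equation}\label{eq:stable}
R_i(Z_j)+2\lambda D_j\le R_i(Z_l)+2\lambda D_l+2\lambda.
\end{equation}
The next lemma is deterministic and holds for any dissimilarity.

\begin{lemma}\label{lem:cap}
Suppose that some directed graph $G'$ has out-degrees at least $2K$, in-degrees at most $D$, and ranks at most $R$ on all its edges. Then every stable graph $G$ satisfies $\max_jD_j\le M(1+\log_2N)$, where $M=2D+R/(2\lambda)+1$.
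\end{lemma}

\begin{proof}
For $k\ge0$, let $H_k=\{j:D_j\ge kM\}$, and let $J$ be the set of nodes with a $G$-edge into $H_{k+1}$. Each $i\in J$ has at least $K$ outgoing $G'$-edges that are not in $G$. By \eqref{eq:stable}, all of them enter $H_k$. Counting the $G$-edges into $H_{k+1}$ and the $G'$-edges into $H_k$ gives
\[
M|H_{k+1}|\le K|J|\le D|H_k|.
\]
Hence $|H_k|\le2^{-k}N$, and $H_k$ is empty for $k>\log_2N$.
\end{proof}

We treat the two graphs together. Let $\varphi_0=\arcsin\rho$. For the $K$-NNG, put $\varphi=\varphi_0$. For the stable graph, let $\varphi\in(0,\varphi_0/2]$ solve $\rho\sin(\varphi_0-2\varphi)=\ell$. Set
\[
\alpha=\sin\varphi,\qquad y=\cos\varphi,\qquad x=\rho\alpha+\bar\rho y=\cos(\varphi_0-\varphi).
\]
For the stable graph, the addition formulas give $y^2-x^2=\ell$ and $\alpha^2=\gamma(\ell)$. Roman numerals below refer to Lemma~\ref{lem:count}.

\paragraph{Step 1: the largest degree of the stable graph.}
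Let $G'$ consist of the pairs with $\hat a_j\ge\alpha$ and $\hat g_{ij}\ge y-\delta$. By (iii), its out-degrees exceed $2K$. By (iv), its in-degrees are at most $KT^{\alpha^2+C\delta}$. Its edges have $\hat x_{ij}\ge x-\delta$, so by (iii) their ranks are at most $KT^{1-x^2+C\delta}=KT^{\alpha^2+\ell+C\delta}$. Lemma~\ref{lem:cap} gives, w.h.p.,
\begin{equation}\label{eq:cap}
\max_jD_j\le KT^{\alpha^2+o(1)}.
\end{equation}

\paragraph{Step 2: where the edges lie.}
We claim that, for both graphs and every $\delta>0$, all but $o_P(KN)$ edges $(i,j)$ satisfy
\begin{equation}\label{eq:edges}
|\hat a_j-\alpha|+|\hat g_{ij}-y|+|\hat f_j-\nu\alpha|\le\delta.
\end{equation}
First, every edge has rank at most $NT^{-x^2+o(1)}$. For the $K$-NNG this is immediate, since $x=1$. For the stable graph, apply \eqref{eq:stable} and \eqref{eq:cap} with a non-neighbor $l$ of rank at most $K+1$. By (iii), every edge therefore has
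\begin{equation}\label{eq:half}
\hat x_{ij}\ge x-o(1).
\end{equation}
For the stable graph, (v) and \eqref{eq:cap} also show that all but $o(KN)$ edges have $\hat a_j\le\alpha+o(1)$.

Now write $(\alpha,y)=k_1(\rho,\bar\rho)-k_2(1,0)$, where $k_1=y/\bar\rho$ and $k_2=\sin(\varphi_0-\varphi)/\bar\rho$. Both are nonnegative, and $k_2=0$ for the $K$-NNG. So for both graphs, all but $o(KN)$ edges satisfy
\[
\alpha\hat a_j+y\hat g_{ij}=k_1\hat x_{ij}-k_2\hat a_j\ge k_1x-k_2\alpha-o(1)=1-o(1).
\]
By (vi), the vector $(\hat a_j,\hat g_{ij},\hat f_j-\nu\hat a_j)$ has norm at most $1+o(1)$ on all but $o(KN)$ edges. Its inner product with the unit vector $(\alpha,y,0)$ is at least $1-o(1)$. The two vectors are therefore within $o(1)$, which proves \eqref{eq:edges}.

\paragraph{Step 3: the degree variance of the stable graph.}
By \eqref{eq:edges} and (v), $(1-o_P(1))KN$ edges enter a set of at most $NT^{-\alpha^2+C\delta}$ nodes. Cauchy--Schwarz gives $\sum_jD_j^2\ge NK^2T^{\alpha^2-C\delta}$. On the other hand, $\sum_jD_j^2\le KN\max_jD_j$. Hence \eqref{eq:cap} is an equality, and
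\[
V_G=\sum_jD_j^2-NK^2=NK^2T^{\alpha^2+o_P(1)}.
\]
Moreover $\max_ju_j^2\le T^{\alpha^2+o_P(1)}/N$, which is (R3).

\paragraph{Step 4: the degree variance of the $K$-NNG.}
Cut the range $[0,C]$ of $\hat a_j$ into intervals of length $\delta$, and put the negative values in the first interval. By (v), the interval starting at $\alpha'$ holds at most $NT^{-\alpha'^2+o(1)}$ nodes. By \eqref{eq:half} and (iv), each of them has $D_j\le(1+NT^{-y'^2})T^{C\delta}$, where $y'=(1-\rho\alpha')_+/\bar\rho$. For fixed $t\ge2$, the minimum of $\alpha'^2+ty'^2$ subject to $\rho\alpha'+\bar\rho y'\ge1$ is $t/\{1+(t-1)\rho^2\}$. Thus, w.h.p.,
\begin{equation}\label{eq:mom}
\sum_jD_j^t\le T^{o(1)}\bigl(N+N^{1+t}T^{-t/\{1+(t-1)\rho^2\}}\bigr).
\end{equation}

For $t=2$, the minimum is attained at $\alpha'=2\rho/(1+\rho^2)$ and $y'=\bar\rho/(1+\rho^2)$, and both are less than one. For these values, let $J=\{j:\hat a_j\ge\alpha'\}$. Call $(i,j)$ a candidate if $j\in J$ and $\hat g_{ij}\ge y'+\delta$. By (iv) and (v), $|J|=NT^{-\alpha'^2+o(1)}$, and there are $N^2T^{-\alpha'^2-(y'+\delta)^2+o(1)}$ candidates. Their expected number is of the same form.

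A candidate has $\hat x_{ij}\ge1+\bar\rho\delta$. If it is not an edge, then at least $K$ other nodes $l$ have $\hat x_{il}\ge1+\bar\rho\delta$. Given $Z_i\in\mathcal T$ and $Z_j$, this has probability at most $T^{-2\bar\rho\delta+o(1)}$, by \eqref{eq:approx} and Markov's inequality. So w.h.p.\ at least half of the candidates are edges. Cauchy--Schwarz on $J$ gives $\sum_jD_j^2\ge N^3T^{-\alpha'^2-2y'^2-C\delta}$. Together with \eqref{eq:mom},
\[
V_G=N^3T^{-2/(1+\rho^2)+o_P(1)}=NK^2T^{\gamma+o_P(1)},\qquad\gamma=\frac{2\rho^2}{1+\rho^2}=\frac{\kappa-1}{\kappa+1}.
\]

For (R3), use \eqref{eq:mom} and $T\le N$ to get $\max_ju_j^2\le N^{e(t)+o_P(1)}$, where
\[
e(t)=\frac2t-1+\frac2{1+\rho^2}-\frac2{1+(t-1)\rho^2}.
\]
We have $e(2)=0$ and $e'(2)=-\frac12+2\rho^2/(1+\rho^2)^2<0$. Taking $t$ slightly above $2$ proves (R3).

\paragraph{Step 5: the power.}
Let $\gamma\in(0,1)$ be the exponent of either graph. Then $\sum_i|G_i|^2=NK^2T^{\gamma+o_P(1)}=o_P(KN^2)$. By Lemma~\ref{lem:graph}, both graphs are regular. By Lemma~\ref{lem:gauss} and (i), $\max_i|\eta_i|\le C|\theta|\sqrt L\to0$, so Lemma~\ref{lem:power} applies.

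From \eqref{eq:edges}, (i) and $\sum_j|\tilde d_j|\le2KN$, we get
\[
\sum_j\tilde d_j\eta_j=\theta\Bigl\{\sum_jD_jf_j+o_P(KN)\Bigr\}=\theta KN\sqrt{2L}\,\{\nu\alpha+o_P(1)\}.
\]
Since $\nu\alpha$ is bounded away from zero, $\Delta_\df^2=N\theta^2T^{-\gamma+o_P(1)}$. This proves (b) and the first part of (c). Next, \eqref{eq:Ul1} gives
\begin{align*}
|\Delta_w|&\le C\theta^2L\sqrt{KN}=N\theta^2T^{-1/2+o(1)},\\
\|U\eta\|^2&\le\frac{C\theta^2L}{KN}\sum_i|G_i|^2=N\theta^2T^{\gamma-1+o_P(1)}.
\end{align*}
Both bounds tend to zero if $\theta=0$, or if $N\theta^2\le T^{\gamma-\delta}$ and $\gamma\le1/2$. This completes (a) and (c).\qed

\section{Proof of Theorem \ref{th:mdg}}

Put $h_j=h(a_j)$ and $\Xi(G)=\sum_{\{i,j\}\in G}(\sqrt{2L}-g_{ij})$.

\begin{lemma}\label{lem:mdg}
Under \eqref{eq:scale}, the r$K$-MDG satisfies
\begin{equation}\label{eq:struct}
\sum_j(|G_j|-h_j)^2=o_P(Ns^2),\qquad\Xi(G)=o_P(KN).
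\end{equation}
It is regular, and with $a=(a_j)$, $f=(f_j)$ and $\mathcal E=\mathcal E(K,s)$,
\[
u^\top a=\sqrt N\{\sqrt{\mathcal E}+o_P(1)\},\qquad u^\top f=\sqrt N\{\nu\sqrt{\mathcal E}+o_P(1)\}.
\]
\end{lemma}

\begin{proof}
We first record some facts about $h$. Since $|h(x)-(\beta+sx)_+|\le1/2$ and $1\le s\le K$, we have $s\le\beta\le2K+1/2$ and $\Var\,h(A)\asymp s^2$. Writing $h$ as a sum of indicators of half-lines gives $\E h(A+t)=2K+O(s|t|)$. W.h.p., $|h_j-2K|\le Cs\sqrt L$ for all $j$. Recall also that $K\le CsL^{1/4}$.

\emph{Step 1: rewriting the objective.} Let $t_j=\beta+sa_j$. For a graph with $KN$ edges, put $n_j=|G_j|-h_j$ and
\[
\Gamma_j=(|G_j|-t_j)^2-(h_j-t_j)^2=n_j^2+2n_j(h_j-t_j),\qquad\Gamma(G)=\sum_j\Gamma_j.
\]
Let $e_j\in[0,1/2]$ be the distance from $t_j$ to $\mathbb Z+1/2$. If $t_j\ge-1/2$, then $|h_j-t_j|=1/2-e_j$. Otherwise $h_j=0$ and $\Gamma_j\ge n_j^2$. In both cases $\Gamma_j\ge n_j^2-(1-2e_j)|n_j|$. As $n_j$ is an integer, it follows that
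\begin{equation}\label{eq:round}
\Gamma_j\ge2e_jn_j^2,\qquad n_j^2\le2\Gamma_j+1.
\end{equation}

Let $\varsigma=\sqrt{(\kappa-1)v}$. Up to a term that does not depend on $j$,
\[
\|Z_j-\bar Z\|^2=-(1-2/N)\varsigma a_j-(2\sqrt v/N)\sum_{i\ne j}g_{ij}.
\]
So $\hat\varsigma/\varsigma\to1$ in probability, by Lemma~\ref{lem:count}(i). Expand the squared distances in \eqref{eq:obj2}, and use $\sum_j|G_j|=2KN$. Up to a term that does not depend on $G$, the objective divided by $\lambda$ equals
\begin{equation}\label{eq:energy}
\Gamma(G)+\frac{4s\sqrt v}{\hat\varsigma}\,\Xi(G)+2s\Bigl(1-\frac\varsigma{\hat\varsigma}\Bigr)\sum_jn_ja_j.
\end{equation}
By Cauchy--Schwarz and \eqref{eq:round}, the last term is $o_P(1)\{Ns^2+\Gamma(G)\}$, uniformly in $G$. By Lemma~\ref{lem:count}(ii), $\Xi(G)\ge-O_P(KN/L)=-o_P(Ns)$, also uniformly.

\emph{Step 2: a comparison graph.} We construct $G'$ with $\Gamma(G')=o(Ns^2)$ and $\Xi(G')\le o(Ns)$. Choose $g_0$ so that $\pi_0:=P(A\ge g_0)=L^{10}/T$. Then $g_0=\sqrt{2L}-O(L^{-1/2}\log L)$. Split the indices into two fixed halves, and for each $i$ let
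\[
M_i=\sum_{j\text{ in the other half}}h_j1\{g_{ij}\ge g_0\}.
\]
Truncate the $a_j$ at $C\sqrt L$, which w.h.p.\ changes nothing. Given $Z_i\in\mathcal T$, the terms of $M_i$ are independent and at most $CK\sqrt L$. Apply \eqref{eq:approx} to each indicator in the expansion of $h$. This shows that each term has mean $2K\pi_0\{1+O(\iota\sqrt L)\}$. Since $NK\pi_0=K^2L^{10}$, Chernoff's inequality gives, w.h.p.\ for all $i$,
\[
M_i=NK\pi_0\{1+O(L^{-2})\}.
\]
In the same way, the sum of the $h_j$ over either half is $NK\{1+O(L^{-2})\}$.

Give each pair $\{i,j\}$ that crosses the halves the weight $c_0h_ih_j1\{g_{ij}\ge g_0\}$, where $c_0$ makes the total weight $KN$. Then $c_0=\{1+O(L^{-2})\}/(NK\pi_0)$, and every weight is $O(L^{-9})$. The weighted degree of $j$ is $c_0h_jM_j=h_j+\delta_j$, with $|\delta_j|\le Ch_jL^{-2}\le CKL^{-3/2}$.

Consider all weightings of the same pairs with values in $[0,1]$ and total $KN$, in which each degree lies between $\lfloor h_j+\delta_j\rfloor$ and $\lceil h_j+\delta_j\rceil$. The pairs form a bipartite graph, so this is a network flow polytope with integer bounds, and its vertices are integral. Our weighting is therefore the mean of a random graph that obeys the same constraints. For this random graph, $\E n_j=\delta_j$ and $\E n_j^2\le\delta_j^2+|\delta_j|$. Also $|h_j-t_j|\le1/2$ whenever $\delta_j\ne0$. Hence
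\[
\E\Gamma\le\sum_j(\delta_j^2+2|\delta_j|)\le CNK^2L^{-3/2}=o(Ns^2).
\]
Let $G'$ be a realization that meets this bound. All its edges have $g_{ij}\ge g_0$, so $\Xi(G')\le CKNL^{-1/2}\log L=o(Ns)$.

\emph{Step 3: conclusion.} The value of \eqref{eq:energy} at the minimizer $G$ is at most its value at $G'$. By Step 1, $\Gamma(G)=o_P(Ns^2)$ and $\Xi(G)=o_P(Ns)=o_P(KN)$.

Passing to subsequences, we may assume that $s\to\infty$ or that $s$ is bounded. In the first case, the second inequality in \eqref{eq:round} gives \eqref{eq:struct}. In the second case, \eqref{eq:round} and \eqref{eq:approx} give
\[
\sum_jn_j^2\le\Bigl(2+\frac1{2\delta}\Bigr)\Gamma(G)+\#\{j:e_j<\delta\}\le C\delta N+o_P(N),
\]
and \eqref{eq:struct} follows again.

Thus the vector $(\tilde d_j/s)$ is within $o_P(\sqrt N)$ of the vector $((h_j-2K)/s)$, whose entries are $O(\sqrt L)$. By the coupling in the proof of Lemma~\ref{lem:count} and the monotonicity of $h$, the empirical second moments of $((h_j-2K)/s,a_j,f_j)$ are within $o_P(1)$ of their Gaussian counterparts. This gives $V_G=(1+o_P(1))N\,\Var\,h(A)$, condition (R3), and the formulas for $u^\top a$ and $u^\top f$. Finally, $\sum_i|G_i|^2=O_P(NK^2)=o_P(|G|^{3/2})$, so Lemma~\ref{lem:graph} gives (R1) and (R2).
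\end{proof}

In Theorem~\ref{th:mdg}, $\mathcal E(K,s)$ is bounded away from zero, since the covariance of $h(A)$ and $A$ is of order $s$. Hence $N\theta^2=O(1)$ and $\|\eta\|=O_P(1)$. By (R2), both $\|U\eta\|$ and $\Delta_w$ are $o_P(1)$. Lemmas~\ref{lem:gauss} and~\ref{lem:mdg} give $\max_i|\eta_i|=o_P(1)$ and $\Delta_\df=\sqrt{pq}\,\theta\,u^\top f+o_P(1)\to c$. Lemma~\ref{lem:power} completes the proof.\qed

\section{Proof of Theorem \ref{th:env}}

Under \eqref{eq:tilt}, the pooled law is $F_0$ for every $\omega$. So in the construction of Lemma~\ref{lem:power}, $\omega$ is independent of the pooled data and of $G$. Let $\E_\omega$ denote expectation over $\omega$ alone.

Since $v\asymp d$, we have $r^4=O\{d/(KNL)\}$. The condition on $d$ then gives $r^2(1+N/d)\to0$. Both $\chi^2$-divergences are $O(r^2+\theta^2)$, uniformly in $\omega$. W.h.p., $\max_i\|Z_i\|^2\le Cd$ and $\max_i\E_\omega|\eta_i|\le C(r+|\theta|\sqrt L)\to0$. Therefore \eqref{eq:small} holds for every regular graph.

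\paragraph{Step 1: the two drifts.}
Let $\xi_i=\Psi(r\langle\omega,Z_i\rangle)$, so that $\E_\omega\xi_i=0$. The $N\times d$ data matrix $\mathbf Z$ has independent centered sub-Gaussian entries, so $\|\mathbf Z\|_\op^2=O_P(N+d)$ (Vershynin, 2018, Theorem 4.4.5). Hence
\[
\varepsilon:=r^2\|\mathbf Z\|_\op^2/(d-1)=o_P(1).
\]
The Poincar\'e inequality on the sphere states that $\Var_\omega H\le\E_\omega\|\nabla H\|^2/(d-1)$. As $0\le\Psi'\le1$, it gives $\E_\omega(x^\top\xi)^2\le\varepsilon\|x\|^2$ for every vector $x$. Consequently
\[
\E_\omega(u^\top\xi)^2\le\varepsilon,\qquad\E_\omega\|U\xi\|^2\le\varepsilon,\qquad\Var_\omega(\xi^\top U\xi)\le4\varepsilon\,\E_\omega\|U\xi\|^2\le4\varepsilon^2.
\]

Let $\xi_i'=\Psi(r\langle\omega,Z_i\rangle+\theta a_i)-\xi_i$. Since $|\Psi'(x)-1|\le C|x|$ and $\|\theta a\|=O_P(1)$,
\[
\E_\omega\|\xi'-\theta a\|^2\le C\|\theta a\|^2(r^2+\theta^2L)=o_P(1).
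\]
The vectors $\eta$ and $\xi+\xi'$ differ by a multiple of $\mathbf 1$, which $u$ and $U$ annihilate. Using (R2), we obtain
\[
u^\top\eta=\theta u^\top a+o_P(1),\qquad\|U\eta\|=o_P(1),\qquad\eta^\top U\eta=\sum_{i,j}U_{ij}\E_\omega\xi_i\xi_j+o_P(1).
\]

To evaluate the last sum, fix $i\ne j$. Choose coordinates in which $r\langle\omega,Z_i\rangle=k_0\omega_1$ and $r\langle\omega,Z_j\rangle=k_1\omega_1+k_2\omega_2$. Then $k_0k_1=r^2\sqrt v\,g_{ij}$, and all three coefficients are $O(r\sqrt d)$. Since $\Psi$ is odd, $\E_\omega\Psi(k_0\omega_1)\Psi(k_2\omega_2)=0$. The mean value theorem and $1-4x^2\le\Psi'(x)\le1$ now give
\[
\E_\omega\xi_i\xi_j=\E_\omega\bigl[\Psi(k_0\omega_1)\{\Psi(k_1\omega_1+k_2\omega_2)-\Psi(k_2\omega_2)\}\bigr]=\frac{r^2\sqrt v}{d}\,g_{ij}\{1+O(r^2)\}.
\]
By \eqref{eq:Ul1} and Lemma~\ref{lem:count}(i), $\sum_{i,j}|U_{ij}g_{ij}|\le C\sqrt{KNL}$, so the factors $1+O(r^2)$ contribute $o_P(1)$. Lemma~\ref{lem:count}(i) also gives $\sum_{i\ne j}(W_{ij}-\widetilde W_{ij})g_{ij}=o_P(|G|)$. Altogether,
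\begin{equation}\label{eq:drifts}
\Delta_\df^2=c_2\frac{(u^\top a)^2}N+o_P(1),\qquad\Delta_w=\sqrt{c_1}\,\frac{\sum_{i\neq j}W_{ij}g_{ij}}{2\sqrt{KNL}\,\|W\|_F}+o_P(1).
\end{equation}

\paragraph{Step 2: the envelope.}
Cauchy--Schwarz gives $(u^\top a)^2\le\|a\|^2=(1+o_P(1))N$. By Cauchy--Schwarz and Lemma~\ref{lem:count}(ii),
\[
\Bigl|\sum_{i\neq j}W_{ij}g_{ij}\Bigr|\le2|G|\sqrt{2L}+\|W\|_F\,O_P(\sqrt{KN}).
\]
Since $\|W\|_F\ge\sqrt{2|G|}$ and $|G|\le KN$, \eqref{eq:drifts} yields $\Delta_\df^2+\Delta_w^2\le c_1+c_2+o_P(1)$. By Lemma~\ref{lem:power}, $S$ is conditionally asymptotically $\chi_2^2(\Delta_\df^2+\Delta_w^2)$. This law increases stochastically with its noncentrality, which proves (a).

\paragraph{Step 3: the three graphs.}
For the r$K$-MDG, apply Lemma~\ref{lem:mdg} with $F=F_0$. It gives regularity, $(u^\top a)^2/N\to\mathcal E$, and $\sum_{i\ne j}W_{ij}g_{ij}=(2+o_P(1))KN\sqrt{2L}$. Also $\|W\|_F^2=2KN$. So $\Delta_\df^2\to\mathcal Ec_2$ and $\Delta_w^2\to c_1$, which proves (b).

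The two directed graphs were shown to be regular in the proof of Theorems~\ref{th:nng} and~\ref{th:rob}. For them,
\[
(u^\top a)^2/N\le CK^2NL/V_G=o_P(1),
\]
so $\Delta_\df\to0$. By \eqref{eq:edges}, $\sum_{i\neq j}W_{ij}g_{ij}=(2y+o_P(1))KN\sqrt{2L}$. Again by \eqref{eq:edges}, all but $o_P(KN)$ edges enter a set of $o_P(N)$ nodes, and only $o_P(KN)$ edges leave that set. Hence only $o_P(KN)$ edges are reciprocated, and $\|W\|_F^2=(2+o_P(1))KN$. It follows that $\Delta_w^2\to y^2c_1$. Since $y^2=1-\rho^2$ for the $K$-NNG and $y^2=1-\gamma(\ell)$ for the stable graph, (c) follows.\qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Bai, Y. and Chu, L. (2023). A robust framework for graph-based two-sample tests using weights. arXiv:2307.12325.
\item Bhattacharya, B. B. (2019). A general asymptotic framework for distribution-free graph-based two-sample tests. \emph{J. R. Stat. Soc. B} 81, 575--602.
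\item Bhattacharya, B. B. (2020). Asymptotic distribution and detection thresholds for two-sample tests based on geometric graphs. \emph{Ann. Statist.} 48, 2879--2903.
\item Chen, H. (2026). Dimension changes the scale-signal channel in nearest-neighbor two-sample testing. arXiv:2610.41271.
\item Chen, H. and Friedman, J. H. (2017). A new graph-based two-sample test for multivariate and object data. \emph{J. Amer. Statist. Assoc.} 112, 397--409.
\item Chu, L. and Chen, H. (2019). Asymptotic distribution-free change-point detection for multivariate and non-Euclidean data. \emph{Ann. Statist.} 47, 382--414.
\item Friedman, J. H. and Rafsky, L. C. (1979). Multivariate generalizations of the Wald--Wolfowitz and Smirnov two-sample tests. \emph{Ann. Statist.} 7, 697--717.
\item H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5, 361--374.
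\item Henze, N. (1988). A multivariate two-sample test based on the number of nearest neighbor type coincidences. \emph{Ann. Statist.} 16, 772--783.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.
\item Kanekar, R. R. (2025). Power properties of the two-sample test based on the nearest neighbors graph. arXiv:2504.10719.
\item Landa, B., Coifman, R. R. and Kluger, Y. (2021). Doubly stochastic normalization of the Gaussian kernel is robust to heteroskedastic noise. \emph{SIAM J. Math. Data Sci.} 3, 388--413.
\item Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 295--341.
\item Newman, C. M., Rinott, Y. and Tversky, A. (1983). Nearest neighbors and Voronoi regions in certain point processes. \emph{Adv. Appl. Probab.} 15, 726--751.
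\item Radovanovi\'c, M., Nanopoulos, A. and Ivanovi\'c, M. (2010). Hubs in space: popular nearest neighbors in high-dimensional data. \emph{J. Mach. Learn. Res.} 11, 2487--2531.
\item Rosenbaum, P. R. (2005). An exact distribution-free test comparing two multivariate distributions based on adjacency. \emph{J. R. Stat. Soc. B} 67, 515--530.
\item Ruth, D. M. (2014). A new multivariate two-sample test using regular minimum-weight spanning subgraphs. \emph{J. Stat. Distrib. Appl.} 1, 22.
\item Schilling, M. F. (1986). Multivariate two-sample tests based on nearest neighbors. \emph{J. Amer. Statist. Assoc.} 81, 799--806.
\item Schrijver, A. (2003). \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Zaitsev, A. Yu. (1987). On the Gaussian approximation of convolutions under multidimensional analogues of S. N. Bernstein's inequality conditions. \emph{Probab. Theory Related Fields} 74, 535--566.
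\item Zhu, Y. and Chen, H. (2023). Mitigating dimensionality effects with robust graph constructions for testing. arXiv:2307.15205.
\item Zhu, Y. and Chen, H. (2024). Limiting distributions of graph-based test statistics on sparse and dense graphs. \emph{Bernoulli} 30, 770--796.
\end{list}}

\end{document}
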